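\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\def\td{\mathrm{d}} \def\eps{\varepsilon}
\def\ex{\mathbb{E}} \def\prb{\mathbb{P}} \def\one{\mathbf{1}} \def\wass{\mathbb{W}}
\def\NN{\mathbb{N}} \def\ZZ{\mathbb{Z}} \def\RR{\mathbb{R}} \def\CC{\mathbb{C}} \def\TT{\mathbb{T}}
\def\cP{\mathcal{P}} \def\cQ{\mathcal{Q}} \def\cN{\mathcal{N}} \def\cM{\mathcal{M}} \def\cE{\mathcal{E}}
\def\bU{\mathbf{U}} \def\TC{\mathbf{TC}} \def\DC{\mathbf{DC}}
\def\dist{\mathrm{dist}}
\renewcommand{\le}{\leqslant} \renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[1]{\renewcommand\theinnerassumption{#1}\innerassumption}{\endinnerassumption}
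\numberwithin{equation}{section}

\title{\textsc{A Sharp Multi-Dimensional Central Limit Bound and its Application to the Asymptotics of Transport Costs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Following Davie, Zh\=ang coupled the normalised sum of $m$ i.i.d.\ random vectors with a polynomially perturbed normal vector at the rate $m^{-(n-2)/2}$ in the Vaserstein distance $\wass_p$. His theorem needs an even $p$, Cram\'er's condition and more than $p(n-2)+2$ moments. This article determines exactly when such a coupling exists. In every dimension, and for all real $p\ge1$ and $a>0$, the rate $m^{-a/2}$ is equivalent to a tail condition together with a Diophantine condition on the characteristic function. For instance, when $p>1$ the normal approximation has rate $m^{-1/2}$ if and only if $\prb(|X|>t)=O(t^{-p-2}\log t)$. As an application, an asymptotic formula for the distance is obtained for $p>1$, lattice laws included. It proves a conjecture of Bonis for $p=2$ and disproves it for $p>2$.
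\end{abstract}

\section{Introduction}

Given $q\in\ZZ^+$, let $X,X_1,X_2,\dots$ be i.i.d.\ random vectors in $\RR^q$ with mean $0$, non-singular covariance $\Sigma$ and characteristic function $\chi$, and let $\xi$ follow $\cN(0,\Sigma)$. With $\eps:=m^{-1/2}$, consider the normalised sum and the perturbed normal vector
\[
Y_m:=\eps\sum_{j=1}^mX_j,\qquad \bU_{\eps,k}(\xi):=\xi+\sum_{j=1}^k\eps^jU_j(\xi),
\]
where the $U_j:\RR^q\to\RR^q$ are polynomials that do not depend on $m$. For $1\le p<\infty$ the Vaserstein (Wasserstein) distance $\wass_p(Y,Z)$ is the infimum of $(\ex|Y-Z|^p)^{1/p}$ over all couplings of the two laws. The problem is to decide, for a given $a>0$, which laws of $X$ allow the bound
\begin{equation}\label{rate}
\wass_p\big(Y_m,\bU_{\eps,k}(\xi)\big)=O(m^{-a/2}),\qquad k=\lceil a\rceil-1.
\end{equation}
Further polynomials would make no difference, since their contribution is $O(\eps^a)$.

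For $a=1$ there is no perturbation, and \eqref{rate} is known under the condition $\ex|X|^{p+2}<\infty$. This is due to Rio \cite{rio09} for $q=1$ and $p\le2$, to Bobkov \cite{bobkov} for $q=1$ and all $p$, and to Bonis \cite{bonis20} for all $q$ and $p\ge2$. Fang, Su, Wang and Wang \cite{fang} have recently sharpened the dependence on $q$ and $\Sigma$. On the line, Dedecker, Merlev\`ede and Rio \cite{dmr} treat more general convex costs and derive weak-type coupling bounds from weak moments.

For integers $a\ge2$ and $q=1$, Bobkov \cite{bobkov} obtained higher-order rates from Cram\'er's condition $\varlimsup_{|s|\to\infty}|\chi(s)|<1$ and $pa+2$ moments. In higher dimensions Davie \cite{davie} constructed suitable polynomials $U_j=p_j$ from the Edgeworth expansion. Zh\=ang \cite{zhang} (Theorem 2.7) proved \eqref{rate} for these polynomials when $a=n-2$ is a positive integer, $p$ is even, Cram\'er's condition holds and $\ex|X|^{pa+2+\tau}<\infty$ for some $\tau>0$. Fathi \cite{fathi} obtained improved rates from matching moments and a Poincar\'e inequality.

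All these conditions are only sufficient. It will be shown in Theorem \ref{main} that \eqref{rate} can be achieved \emph{if and only if} the following two conditions hold, and that Davie's polynomials then achieve it.

\begin{assumption}{$\TC(p,a)$}
If $p>1$, then, as $t\to\infty$,
\[
\ex\big[|X|^p;\,|X|>t\sqrt{\log t}\,\big]=O(t^{p-2-pa}).
\]
If $p=1$, then $\prb(|X|>t)=O(t^{-a-2})$ and, in case $a$ is an integer, $\ex[X^\alpha;|X|\le t]=O(1)$ for every multi-index $\alpha$ of length $a+2$.
\end{assumption}

\begin{assumption}{$\DC(a)$}
Either $a\le1$, or $\varliminf_{|s|\to\infty}|s|^{2/(a-1)}(1-|\chi(s)|)>0$.
\end{assumption}

For $1<p<pa+2$, in particular for $p>1$ and $a\ge1$, the tail condition reads
\begin{equation}\label{tailform}
\prb(|X|>t)=O\big(t^{-pa-2}(\log t)^{1+p(a-1)/2}\big),
\end{equation}
so not even a weak moment of order $pa+2$ is needed. For $p\ge pa+2$ it only says that $\ex|X|^p<\infty$. Condition $\DC(a)$ is weaker than Cram\'er's, and it admits laws with finite support.

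Criteria of this kind go back to Ibragimov \cite{ibragimov}, who treated distribution functions on the line, and $\TC(1,a)$ is the multi-dimensional form of his condition. Logarithmic gains related to \eqref{tailform} appear in the entropic estimates of \cite{bcg} and in \cite{bonis24} (Remark 1). Polynomial weakenings of Cram\'er's condition were used for Edgeworth expansions by Angst and Poly \cite{ap}. Bobkov \cite{bobkovD} showed that for $q=1$ they characterise the rates in the Kolmogorov distance up to logarithmic factors. No such factor is lost here. To my knowledge, the equivalence for $p>1$ is new even on the line.

The proof occupies Section 2. In \cite{zhang} the distance is estimated by the inequality
\begin{equation}\label{crude}
\wass_p(\mu,\nu)^p\le2^{p-1}\int|x|^p\,\td|\mu-\nu|
\end{equation}
(see Proposition 7.10 in \cite{villani}), which takes a $p$-th root of the error. Here \eqref{crude} is applied only to negligible tails. The summands are truncated at the level $c\sqrt{m\log m}$, and Cram\'er's exponential tilting gives an expansion of a smoothed density with a \emph{relative} error. That error enters $\wass_p$ linearly. The high frequencies are controlled by counting the peaks of $|\chi|$.

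Section 3 turns to the asymptotic constants. For $a=1$ and $q=1$ these were found by Rio \cite{rio11} when $1<p\le2$; see also \cite{bobkov,dmr}. For $\Sigma=I$, $p\ge2$ and a law with $p+2$ moments and an absolutely continuous component, Bonis \cite{bonis24} proved that
\begin{equation}\label{bonis}
\varlimsup_{m\to\infty}\sqrt m\,\wass_p(Y_m,\xi)\le\|p_1(\xi)\|_p,\qquad p_1(x)=\tfrac16\ex\big[X\big((X\cdot x)^2-|X|^2\big)\big].
\end{equation}
He conjectured that this is optimal, and left the discrete case open. Theorem \ref{exact} gives an asymptotic formula which, for $a=1$ and $p>1$, applies to every law satisfying \eqref{rate}. Distances between perturbed normal laws are also studied in \cite{davie}. I have seen only part of the 2017 revision of that manuscript, and claim no priority for special cases of the constant that may be found there.

Throughout, $\|V\|_p:=(\ex|V|^p)^{1/p}$, and $B_r$ is the closed ball of radius $r$ about $0$. The standard normal law is $\gamma$ and its density is $\phi$. A complex vector is written $w=x+iz$ with $x,z\in\RR^q$, and the dot product is extended bilinearly. The scaled summands are $y:=\eps X$ and $y_j:=\eps X_j$. Positive constants $C,c$ may vary from line to line but never depend on $m$, and all estimates are for $m$ sufficiently large.

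\section{A Sharp Coupling for the Central Limit Theorem}

Unless stated otherwise, $\Sigma=I$ in this section. Fix $p\ge1$ and an integer $k\ge0$. Up to Theorem \ref{twosided} assume that
\begin{equation}\label{moment}
\ex|X|^{2+b}<\infty\quad\text{for some }b>0\text{ with }k\le b\le k+1.
\end{equation}
Fix also $K\ge\sqrt{2p(k+2)}$ and put
\[
R:=K\sqrt{\log m},\qquad\text{so that}\qquad e^{-R^2/4}\le\eps^{p(k+2)}.
\]
Up to that theorem, the constants and the threshold for $m$ depend only on $p,q,k,b,K$, the polynomials $U_j$ and an upper bound for $\ex|X|^{2+b}$.

\subsection{Asymptotic Estimates of the Laplace Transform}

Let $T(w):=\sum_{j=2}^{k+2}\ex(w\cdot X)^j/j!$. The polynomials $P_1,\dots,P_k$ of the Edgeworth expansion are given by
\[
F_w(t):=\exp\Big\{t^{-2}\log(1+T(tw))-\tfrac12w\cdot w\Big\}=1+\sum_{j=1}^kt^jP_j(w)+O(t^{k+1}).
\]
Define polynomials $Q_j$ by $\int e^{w\cdot u}Q_j(u)\gamma(\td u)=e^{w\cdot w/2}P_j(w)$, and write $\cP:=1+\sum_{j=1}^k\eps^jP_j$ and $\cQ:=1+\sum_{j=1}^k\eps^jQ_j$. Since $\log(1+T(u))-\frac12u\cdot u=O(|u|^3)$, the function $F_w$ is holomorphic and bounded by $C$ on the disc $|t|\le c(1+|w|)^{-3}$. Cauchy's estimates give $|\cP(w)|\le C(1+|w|)^{3k}$ for all $w$, and
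\begin{equation}\label{cauchy}
|F_w(\eps)|\le C,\qquad|F_w(\eps)-\cP(w)|\le C\eps^{k+1}(1+|w|)^{3k+3}\qquad(|w|\le2\log m).
\end{equation}

The tails of $X$ enter through three quantities:
\begin{gather*}
\delta_m:=\eps^{k+1}+m\sup_{|s|\le\eps}|\chi(s)-1-T(is)|,\\
\pi_m:=m\prb(|y|>1),\qquad\tau_m(r):=\big(m\ex[|y|^p;|y|>r]\big)^{1/p}.
\end{gather*}
The first is a version of the leading term of Hall \cite{hall}. By \eqref{moment}, both $\delta_m$ and $\pi_m$ are at most $C\eps^b$.

The arithmetic of $X$ enters through
\[
d(s):=\big(1-|\chi(s)|^2\big)^{1/2}=\Big(2\ex\sin^2\tfrac12s\cdot(X_1-X_2)\Big)^{1/2}.
\]
Minkowski's inequality gives $d(s\pm s')\le d(s)+d(s')$. Since $d(s)/|s|\to1$ as $s\to0$, one can fix $s_0\in(0,1]$ such that $d(s)\ge|s|/2$ for $|s|\le s_0$. Put
\[
A(u):=\sup_{|s|\ge s_0}|s|^{-1}e^{-ud(s)^2}\in(0,1/s_0],\qquad u>0.
\]

Now choose a truncation level $\rho$ with $1\le\rho\le\frac b{4K}\sqrt{\log m}$, so that $e^{\rho R}\le\eps^{-b/2}$. Let $\bar y_j=y_j$ if $|y_j|\le\rho$. Otherwise let $\bar y_j$ be an independent sample from the law of $y$ conditioned on $|y|\le\rho$. The $\bar y_j$ are i.i.d., and they are independent of the big jumps $\{y_j\one_{|y_j|>\rho}\}$. Set
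\[
\bar Y:=\sum_{j=1}^m\bar y_j,\qquad\cM(w):=\ex e^{w\cdot\bar y},\qquad\beta(x):=\delta_me^{|x|}+\pi_me^{\rho|x|}.
\]
Note that $\beta\le C\eps^{b/2}$ on $B_R$.

\begin{lemma}\label{laplace}
For $w=x+iz$ with $|x|\le R$,
\begin{align}
\big|\cM(w)^me^{-w\cdot w/2}-\cP(w)\big|&\le C(1+|w|)^{3k+4}\beta(x)&&\text{if }|z|\le\log m,\label{low}\\
|\cM(w)|^m&\le C\exp\Big\{\tfrac12|x|^2-\tfrac m{16}d(\eps z)^2\Big\}&&\text{for all }z.\label{high}
\end{align}
\end{lemma}

\begin{proof}
Let $l\ge4$ be the even one of $k+3$ and $k+4$. For real $u$, the real part of $e^{iu}-\sum_{j\le k+2}(iu)^j/j!$ is $\cos u$ minus its Taylor polynomial of degree $l-2$. Repeated integration of $\cos u-1+u^2/2>0$ shows that it has a strict constant sign for $u\ne0$. Its modulus is therefore at least $c\min\{u^l,u^2\}$. Taking $s$ to be $\eps$ times each coordinate vector in the definition of $\delta_m$, one gets
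\begin{equation}\label{evenpart}
m\ex\min\{|y|^l,|y|^2\}\le C\delta_m,\qquad\text{and in particular}\quad\pi_m\le C\delta_m.
\end{equation}
Consider the polynomial
\[
\Pi(w):=m\Big\{\sum_{j=0}^{l-1}\frac1{j!}\ex[(w\cdot y)^j;|y|\le1]-1-T(\eps w)\Big\},
\]
of degree at most $k+3$. For $y^*=y$ or $y^*=\bar y$, Taylor's formula and \eqref{evenpart} give
\[
\big|m\big(\ex e^{w\cdot y^*}-1-T(\eps w)\big)-\Pi(w)\big|\le C\delta_m|w|^le^{|x|}+m\ex[e^{x\cdot y^*};|y|>1],
\]
where $x=0$ in the first case. That case shows that $|\Pi(iz)|\le C\delta_m$ for $|z|\le1$, so all the coefficients of $\Pi$ are $O(\delta_m)$. The second case then gives
\[
m|\cM(w)-1-T(\eps w)|\le C(1+|w|)^{k+4}\beta(x).
\]
Thus for $|z|\le\log m$ one can write $\cM(w)=(1+T(\eps w))(1+\omega/m)$, where $|\omega|\le C(1+|w|)^{k+4}\beta(x)\le1$. Hence $\cM(w)^me^{-w\cdot w/2}=F_w(\eps)(1+O(|\omega|))$, and \eqref{low} follows from \eqref{cauchy}. This also shows that $\cM(x)^m\le Ce^{|x|^2/2}$ and that $\cM(x)\to1$ uniformly on $B_R$.

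For \eqref{high}, restrict the following expectation to the event $|y_1|,|y_2|\le1/R$:
\begin{align*}
\cM(x)^2-|\cM(w)|^2&=\ex\Big[e^{x\cdot(\bar y_1+\bar y_2)}\big(1-\cos z\cdot(\bar y_1-\bar y_2)\big)\Big]\\
&\ge e^{-2}\big(d(\eps z)^2-4\prb(|y|>1/R)\big).
\end{align*}
For large $m$ one has $m\prb(|y|>1/R)\le CR^{2+b}\eps^b\le1$ and $\cM(x)^2\le8e^{-2}$. Therefore $|\cM(w)|^2/\cM(x)^2\le1-\frac18(d(\eps z)^2-4/m)$, and it remains to take the power $m/2$.
\end{proof}

The next lemma replaces Cram\'er's condition. It rests on the fact that $d$ is subadditive, which forces the high peaks of $|\chi|$ to be narrow and far apart.

\begin{lemma}\label{peaks}
If $B\subset\RR^q$ is a Borel set of diameter at most $s_0$, then $\int_Be^{-md(s)^2/16}\td s\le C\eps^q$. Moreover, with $A:=A(m/(100q))$,
\[
\int_{|s|\ge s_0}|s|^{-1}\exp\Big\{-\frac m{16}d(s)^2-\frac12A^2|s|^2\Big\}\td s\le CA\eps^q.
\]
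\end{lemma}

\begin{proof}
Let $E_0:=\emptyset$ and $E_l:=\{s:md(s)^2\le l\}$ for $l\in\ZZ^+$. If $s,s'\in E_l$, then $md(s-s')^2\le4l$. In the case $|s-s'|\le s_0$ this forces $|s-s'|\le4\eps\sqrt l$. So $E_l\cap B$ has volume at most $C\eps^ql^{q/2}$, and summing over the sets $E_l\setminus E_{l-1}$ proves the first claim.

In the case $|s-s'|>s_0$, the definition of $A$ gives $|s-s'|\ge A^{-1}e^{-4l/(100q)}$. A cube of side $1/A$ is covered by $Ce^{4l/100}$ sets of diameter smaller than this, so it meets $E_l$ in a volume of at most $Ce^{4l/100}\eps^ql^{q/2}$. Tiling $\RR^q$ with such cubes gives
\[
\int_{E_l}e^{-A^2|s|^2/2}\td s\le Ce^{4l/100}\eps^ql^{q/2}.
\]
Also $|s|^{-1}\le Ae^{l/100}$ on $E_l\cap\{|s|\ge s_0\}$. The integral in question is therefore at most $CA\eps^q\sum_ll^{q/2}e^{l/20-l/16}$.
\end{proof}

\subsection{Transport to Perturbed Normal Distributions}

Let $\mu$ be a probability measure depending on $m$. A function $f\ge0$ on $B_R$ will be called a \emph{local density} of $\mu$ if $\mu\ge f\gamma$ on $B_R$ and
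\[
\int(1+|x|^p)\,\td\big(\mu-\one_{B_{R-1}}f\gamma\big)\le Ce^{-R^2/4}.
\]
The norm of $L^p(B_R,\gamma)$ is denoted by $\|\cdot\|_{p,R}$. The following is a pointwise form of Davie's expansion \cite{davie}, and it does not involve $X$.

\begin{lemma}\label{perturbed}
Given polynomials $U_1,\dots,U_k$, there are polynomials $S_1,\dots,S_k$, with $S_j$ depending only on $U_1,\dots,U_j$, and an integer $M$ with the following property. The law of $\bU_{\eps,k}(\xi)$ has a local density $g$ such that $1/2\le g\le2$ and
\[
\Big|g(x)-1-\sum_{j=1}^k\eps^jS_j(x)\Big|\le C\eps^{k+1}(1+|x|)^M,\qquad x\in B_R.
\]
Consequently, uniformly in $z\in\RR^q$,
\begin{equation}\label{charU}
\ex e^{iz\cdot\bU_{\eps,k}(\xi)}=\int e^{iz\cdot x}\Big(1+\sum_{j=1}^k\eps^jS_j(x)\Big)\gamma(\td x)+O(\eps^{k+1}).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le t\le\eps$ the map $\bU_{t,k}$ is within $\sqrt\eps$ of the identity in $C^1(B_{R+1})$. It is therefore injective on $B_{R+1}$, and every $x\in B_R$ has a preimage $x_t$ there, with $|x_t-x|\le\sqrt\eps$. On $B_R$, the image of $\one_{B_{R+1}}\gamma$ has the $\gamma$-density
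\[
g_t(x)=\frac{\phi(x_t)}{\phi(x)\mathcal J_t},\qquad\mathcal J_t:=\det\mathrm D\bU_{t,k}(x_t),
\]
and both $g_t$ and $\mathcal J_t$ tend to $1$ uniformly. By Cramer's rule $\partial_tx_t$ is a polynomial in $(t,x_t,1/\mathcal J_t)$, and by induction so is each $g_t^{-1}\partial_t^jg_t$. Taylor's formula at $t=0$, where $x_0=x$ and $\mathcal J_0=1$, gives the expansion of $g:=g_\eps$. The $j$-th coefficient involves only $U_1,\dots,U_j$. Finally, what is left of the law after removing $\one_{B_{R-1}}g\gamma$ is the image of a part of $\gamma$ lying outside $B_{R-2}$. So $g$ is a local density.
\end{proof}

Call $(U_1,\dots,U_k)$ \emph{adapted} to $X$ if $S_j=Q_j$ for all $j\le k$. For a general $\Sigma$, call it adapted if the polynomials $\Sigma^{-1/2}U_j(\Sigma^{1/2}\cdot)$ are adapted to $\Sigma^{-1/2}X$. In both cases this means that the formal density of $\bU_{\eps,k}(\xi)$ agrees with the Edgeworth series up to order $\eps^k$. There is exactly one adapted sequence consisting of gradients, namely Davie's $(p_1,\dots,p_k)$; see \cite{davie} or Section 2.2 of \cite{zhang}.

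The next lemma converts a relative error into a transport bound. It localises the comparison between $\wass_p$ and a negative Sobolev norm due to Peyre \cite{peyre} and Ledoux \cite{ledoux}.

\begin{lemma}\label{transport}
Let $p>1$, and let $\mu,\nu$ have local densities $f,g$ with $g\ge1/2$. Suppose that $(f-g)\phi=\phi u+\nabla\cdot(\phi v)$ in the sense of distributions in the interior of $B_R$. Then
\[
\wass_p(\mu,\nu)\le C\big(\|u\|_{p,R}+\|v\|_{p,R}+\eps^{k+2}\big).
\]
\end{lemma}

\begin{proof}
Take a smooth $\zeta$, supported in the interior of $B_R$, with $\one_{B_{R-1}}\le\zeta\le1$ and $|\nabla\zeta|\le2$. Put $c_0:=1-\int\zeta\td\gamma$ and $c_f:=1-\int\zeta f\td\gamma\ge0$. Define the probability density
\[
f^*:=(\zeta f+1-\zeta+c_f)/(1+c_0),
\]
and define $c_g$ and $g^*$ likewise. Then $g^*\ge1/4$ on $\RR^q$. Since
\[
(1+c_0)(\mu-f^*\gamma)=c_0\mu+(\mu-\zeta f\gamma)-(1-\zeta+c_f)\gamma
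\]
and $\int|x|^p\td\mu\le R^p+C$, inequality \eqref{crude} gives $\wass_p(\mu,f^*\gamma)^p\le Ce^{-R^2/4}$. The same holds for $\nu$ and $g^*\gamma$.

Next, on all of $\RR^q$,
\[
(1+c_0)(f^*-g^*)\phi=\phi u^*+\nabla\cdot(\phi\zeta v),\qquad u^*:=\zeta u-v\cdot\nabla\zeta+c_f-c_g.
\]
Integration shows that $\int u^*\td\gamma=0$, whence $\|u^*\|_{L^p(\gamma)}\le2\|\zeta u-v\cdot\nabla\zeta\|_{p,R}$. Let $p'=p/(p-1)$. The Gaussian Poincar\'e inequality $\|\psi-\int\psi\td\gamma\|_{L^{p'}(\gamma)}\le C\|\nabla\psi\|_{L^{p'}(\gamma)}$, for which see \cite{pisier}, yields
\[
\Big|\int\psi u^*\td\gamma\Big|\le C\|u^*\|_{L^p(\gamma)}\|\nabla\psi\|_{L^{p'}(\gamma)},\qquad\psi\in C_c^\infty(\RR^q).
\]
By the Hahn--Banach theorem $\phi u^*$ is then a divergence as well. Altogether $(f^*-g^*)\phi=\nabla\cdot(\phi v^*)$ with $\|v^*\|_{L^p(\gamma)}\le C(\|u\|_{p,R}+\|v\|_{p,R})$.

Let $f_t:=(1-t)f^*+tg^*\ge t/4$. The curve $\mu_t:=f_t\gamma$ solves the continuity equation $\partial_t\mu_t+\nabla\cdot(v_t\mu_t)=0$ with $v_t=v^*/f_t$. For such a curve, Theorem 8.3.1 in \cite{ags} gives the first inequality in
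\[
\wass_p(\mu_0,\mu_1)\le\int_0^1\|v_t\|_{L^p(\mu_t)}\td t\le\|v^*\|_{L^p(\gamma)}\int_0^1(t/4)^{1/p-1}\td t.\qedhere
\]
\end{proof}

These two lemmas lead to a smoothing inequality for $\wass_p$.

\begin{proposition}\label{smoothing}
Let $p>1$, let $(U_1,\dots,U_k)$ be adapted, and let $0<\sigma\le\eps/s_0$. Suppose $Y$ is a bounded random vector whose transform $\Psi(w):=\ex e^{w\cdot Y}$ satisfies $\Psi(x)\le Ce^{|x|^2/2}$ on $B_R$. Put $\cE(w):=e^{-|x|^2/2}|\Psi(w)-e^{w\cdot w/2}\cP(w)|$ and
\[
G(x):=(1+|x|)\Big\{\int_{|z|\le s_0/\eps}\cE(w)\td z+\int_{|z|>s_0/\eps}\cE(w)|z|^{-1}e^{-\sigma^2|z|^2/2}\td z\Big\}.
\]
Then $\wass_p(Y,\bU_{\eps,k}(\xi))\le C\big(\sigma+\eps^{k+1}+\|G\|_{p,R}\big)$.
\end{proposition}

\begin{proof}
Let $\mu=f\gamma$ be the law of $Y$ convolved with $\cN(0,\sigma^2I)$. It is within $C\sigma$ of the law of $Y$. Choose finitely many unit vectors $e$ such that $\max_ee\cdot u\ge\frac78|u|$ for all $u$. The bound on $\Psi(Re)$ gives $\int e^{7R|u|/8}\mu(\td u)\le Ce^{R^2/2}$. Since $1+|u|^p\le Ce^{7R|u|/8-3R^2/4}$ for $|u|>R-1$, the function $f$ is a local density of $\mu$.

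Let $\lambda$ be the law of $Y$ minus $\cQ\gamma$, and let $\lambda_t$ be the Lebesgue density of $\lambda*\cN(0,t^2I)$. Fourier inversion for $u\mapsto e^{x\cdot u}\lambda_t(u)$, evaluated at $u=x$, gives
\[
\lambda_t(x)=(2\pi)^{-q}\int e^{-w\cdot x+t^2w\cdot w/2}\big(\Psi(w)-e^{w\cdot w/2}\cP(w)\big)\td z.
\]
The same formula with an extra factor $-w$ gives $\nabla\lambda_t(x)$. So for $x\in B_R$ and $t\le\sqrt\eps$,
\begin{equation}\label{inversion}
|\lambda_t(x)|\le C\phi(x)\int\cE(w)e^{-t^2|z|^2/2}\td z,\qquad
|\nabla\lambda_t(x)|\le C\phi(x)\int|w|\cE(w)e^{-t^2|z|^2/2}\td z.
\end{equation}
By the heat equation,
\[
\lambda_\sigma=\lambda_{\sqrt\eps}+\nabla\cdot(\phi v),\qquad\phi v:=-\int_\sigma^{\sqrt\eps}t\nabla\lambda_t\,\td t.
\]
Now $\int_\sigma^{\sqrt\eps}te^{-t^2|z|^2/2}\td t\le\min\{1,|z|^{-2}e^{-\sigma^2|z|^2/2}\}$, and for $|z|>s_0/\eps$ one has $e^{-\eps|z|^2/2}\le C|z|^{-1}e^{-\sigma^2|z|^2/2}$. Hence \eqref{inversion} gives $|\lambda_{\sqrt\eps}|/\phi+|v|\le CG$ on $B_R$.

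Apply the same inversion to $\cQ\gamma$, using $|e^{\sigma^2w\cdot w/2}-1|\le C\sigma^2|w|^2$. It shows that on $B_R$ the convolution with $\cN(0,\sigma^2I)$ changes $\phi\cQ$ by at most $C\sigma^2(1+|x|)^{3k+2}\phi$. With $g$ as in Lemma \ref{perturbed}, it follows that $(f-g)\phi=\phi u+\nabla\cdot(\phi v)$, where
\[
|u|\le CG+C(\sigma^2+\eps^{k+1})(1+|x|)^{M+3k+2}.
\]
Lemma \ref{transport} completes the proof.
\end{proof}

\subsection{Main Result and Some Special Cases}

It remains to account for the big jumps. Let $N$ be the number of indices $j\le m$ with $|y_j|>\rho$, and let $L:=\sum_{j\le m}|y_j|\one_{|y_j|>\rho}$. The following lemma does not use \eqref{moment}.

\begin{lemma}\label{jumps}
One has $\ex L^p\le C\tau_m(\rho)^p$ and $\ex[L^p;N\ge2]\le C\rho^{-1}\tau_m(\rho)^p$. Moreover, for $r>0$ and $t>\sqrt{2q}$,
\begin{equation}\label{onejump}
\ex\,\dist(Y_m,B_r)^p\ge(1-2qt^{-2})\,m\ex\,\dist(y,B_{r+t})^p.
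\end{equation}
\end{lemma}

\begin{proof}
Let $N'$ count the big jumps among $m-1$ summands. It is binomial with mean at most $q/\rho^2$, so its moments are bounded. Since $L^p\le N^{p-1}\sum_j|y_j|^p\one_{|y_j|>\rho}$,
\[
\ex[L^p;N\ge n]\le\tau_m(\rho)^p\,\ex[(1+N')^{p-1};N'\ge n-1],\qquad n=1,2.
\]
The first two claims follow, the second by the Cauchy--Schwarz inequality.

For \eqref{onejump}, consider the disjoint events
\[
\big\{|y_j|>t,\ \max_{i\ne j}|y_i|\le t,\ |Y_m-y_j|\le t\big\},\qquad j=1,\dots,m.
\]
On the $j$-th of them, $\dist(Y_m,B_r)\ge\dist(y_j,B_{r+t})$. The last two conditions are independent of $y_j$, and by Chebyshev's inequality each fails with probability at most $q/t^2$.
\end{proof}

The distance can now be bounded from both sides, with no smoothness assumption on $X$.

\begin{theorem}\label{twosided}
Suppose $\Sigma=I$ and \eqref{moment} holds. Let $p\ge1$, let $(U_1,\dots,U_k)$ be adapted, and write $W:=\wass_p(Y_m,\bU_{\eps,k}(\xi))$. There are $C,c>0$ such that, for $m$ sufficiently large and $1\le\rho\le c\sqrt{\log m}$,
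\begin{align}
W&\le C\Big\{\delta_m+\eps A\Big(\frac m{100q}\Big)+\tau_m(\rho)+\pi_me^{2p\rho^2}\Big\},\label{upper}\\
W+\eps^{k+1}&\ge c\big\{\delta_m+\eps A(m)+\tau_m(4R)\big\}.\label{lower}
\end{align}
\end{theorem}

\begin{proof}
Suppose first that $p>1$. Apply Proposition \ref{smoothing} to $\bar Y$ with $\sigma=\eps A(m/(100q))$. For $|z|\le\log m$, estimate \eqref{low} gives $\cE(w)\le C(1+|w|)^{3k+4}\beta(x)e^{-|z|^2/2}$. For $|z|>\log m$, estimate \eqref{high} gives
\[
\cE(w)\le Ce^{-md(\eps z)^2/16}+C(1+|w|)^{3k}e^{-|z|^2/2}.
\]
The first term here is at most $Ce^{-|z|^2/64}$ as long as $|z|\le s_0/\eps$. By Lemma \ref{peaks}, it contributes at most $C\sigma$ to the second integral in $G$. As $\beta\ge\eps^{k+1}$ absorbs the Gaussian tails beyond $\log m$,
\begin{equation}\label{Gbound}
G(x)\le C(1+|x|)^{3k+5}(\beta(x)+\sigma).
\end{equation}
Using $\rho|x|\le|x|^2/(4p)+p\rho^2$, one obtains
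\begin{equation}\label{bulk}
\wass_p(\bar Y,\bU_{\eps,k}(\xi))\le C\big(\delta_m+\sigma+\pi_me^{p\rho^2}\big).
\end{equation}
For $p=1$ use $\wass_1\le\wass_2$ and \eqref{bulk} with $p=2$. In both cases $|Y_m-\bar Y|\le2L$, and Lemma \ref{jumps} gives \eqref{upper}.

The three terms in \eqref{lower} are treated separately. The function $\dist(\cdot,B_R)$ is $1$-Lipschitz, so $\|\dist(Y_m,B_R)\|_p\le W+C\eps^{k+2}$ by Lemma \ref{perturbed}. Taking $r=t=R$ in \eqref{onejump} yields
\begin{equation}\label{lowertail}
\tau_m(4R)\le C(W+\eps^{k+2}).
\end{equation}
This step uses neither \eqref{moment} nor adaptedness.

For the other two terms, start from
\begin{equation}\label{charW}
\big|\chi(\eps z)^m-\ex e^{iz\cdot\bU_{\eps,k}(\xi)}\big|\le|z|W.
\end{equation}
For $|z|\le1$ write $\chi(\eps z)=(1+T(i\eps z))(1+\omega(z)/m)$. Then $\sup|\omega|$ lies within a factor $2$ of $\delta_m-\eps^{k+1}$. By \eqref{cauchy}, uniformly in $|z|\le1$,
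\begin{equation}\label{leading}
\chi(\eps z)^m=e^{-|z|^2/2}\big\{\cP(iz)+(1+o(1))\omega(z)+O(\eps^{k+1})\big\}.
\end{equation}
Together with \eqref{charU} and \eqref{charW} this gives $\delta_m\le C(W+\eps^{k+1})$.

Finally take $z=s/\eps$ with $|s|\ge s_0$. Then \eqref{charU} and \eqref{charW} give $|\chi(s)|^m\le|s|W/\eps+C\eps^{k+1}$. Separating the cases $d(s)^2\le1/2$ and $d(s)^2>1/2$ shows that $e^{-md(s)^2}\le|\chi(s)|^m+e^{-m/2}$. Hence $\eps A(m)\le W+C\eps^{k+2}$.
\end{proof}

\begin{remark}
Let $a\ge1$, $k=\lceil a\rceil-1$, $U_j=p_j$ and $\ex|X|^{pa+2}\le\kappa$. Taking $b=a$ and $\rho=1$ in \eqref{upper} gives $W\le C\{\eps^a+\eps A(m/(100q))\}$. Here $C$, $s_0$ and the threshold for $m$ depend on the law of $X$ only through $\kappa$.
\end{remark}

\begin{theorem}\label{main}
Let $X$ have mean $0$ and any non-singular covariance $\Sigma$. Let $1\le p<\infty$, $a>0$ and $k=\lceil a\rceil-1$, and let $U_1,\dots,U_k:\RR^q\to\RR^q$ be polynomials. Then
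\[
\wass_p\big(Y_m,\bU_{\eps,k}(\xi)\big)=O(m^{-a/2})
\]
if and only if $\TC(p,a)$ and $\DC(a)$ hold and $(U_1,\dots,U_k)$ is adapted to $X$. In particular, these two conditions are necessary and sufficient for the bound with $U_j=p_j$.
\end{theorem}

\begin{proof}
An invertible linear map changes $\wass_p$ by a bounded factor and preserves all three conditions. For the truncated moments in $\TC(1,a)$, this is because the tail bound allows balls to be replaced by ellipsoids at a bounded cost. So assume $\Sigma=I$. The first three steps express the conditions in terms of the quantities in Theorem \ref{twosided}.

\emph{Step 1: $\DC(a)$ is equivalent to $A(u)=O(u^{(1-a)/2})$ as $u\to\infty$.} Both statements are trivial for $a\le1$, so let $a>1$. If $d(s)=0$, then $d$ vanishes at all integer multiples of $s$. By this and continuity, $\DC(a)$ is equivalent to
\[
|s|^{-1}\le Cd(s)^{a-1}\qquad\text{for all }|s|\ge s_0.
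\]
This implies $A(u)\le C\sup_{t\ge0}t^{a-1}e^{-ut^2}\le Cu^{(1-a)/2}$. Conversely, the bound on $A$ excludes $d(s)=0$ for $|s|\ge s_0$, and the choice $u=d(s)^{-2}\ge1$ gives back the displayed inequality.

\emph{Step 2: for $p>1$ and any fixed $c>0$, $\TC(p,a)$ is equivalent to $\tau_m(c\sqrt{\log m})=O(\eps^a)$.} Indeed, with $t=\sqrt m$,
\[
\tau_m(c\sqrt{\log m})^p=t^{2-p}\,\ex\big[|X|^p;|X|>c\sqrt2\,t\sqrt{\log t}\,\big].
\]
The expectation is monotone in $t$, so neither the constant $c\sqrt2$ nor the restriction to $t^2\in\ZZ^+$ matters. For every $p\ge1$, this bound on $\tau_m$ gives $\prb(|X|>t\sqrt{\log t})=O(t^{-pa-2})$, and hence
\begin{equation}\label{allmoments}
\ex|X|^{2+b}<\infty\qquad\text{for all }0<b<pa.
\end{equation}
Condition $\TC(1,a)$ also implies \eqref{allmoments}, with $p=1$. Since $k<a$, \eqref{allmoments} implies \eqref{moment} for some $b>k$. In particular, adaptedness is well defined under $\TC(p,a)$.

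\emph{Step 3: given \eqref{moment}, $\TC(1,a)$ is equivalent to $\delta_m=O(\eps^a)$.} By \eqref{evenpart}, either statement implies $\prb(|X|>t)=O(t^{-a-2})$. Since $k+2<a+2<k+4$, this tail bound gives
\[
m\ex[|y|^{k+2};|y|>1]+m\ex[|y|^{k+4};|y|\le1]=O(\eps^a).
\]
Therefore, uniformly in $|z|\le1$,
\[
m\big(\chi(\eps z)-1-T(i\eps z)\big)=\frac{\eps^{k+1}}{(k+3)!}\ex\big[(iz\cdot X)^{k+3};|X|\le\sqrt m\,\big]+O(\eps^a).
\]
If $a<k+1$, the first term on the right is $O(\eps^a)$ by the tail bound. If $a=k+1$, it is $O(\eps^a)$ exactly when the truncated moments of order $a+2$ are bounded.

\emph{Step 4: sufficiency.} By Step 1, the second term in \eqref{upper} is $O(\eps^a)$. For $p=1$ take $\rho=1$. The remaining terms are then $O(\eps^a)$ by Step 3 and the tail bound. For $p>1$, \eqref{allmoments} allows $b=a$ in \eqref{moment}, so $\delta_m=O(\eps^a)$. It also gives $\pi_m=O(\eps^{a'})$ for some $a'>a$. Take $\rho=c\sqrt{\log m}$ with $c$ so small that $\pi_me^{2p\rho^2}=O(\eps^a)$. Then $\tau_m(\rho)=O(\eps^a)$ by Step 2.

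\emph{Step 5: necessity.} By \eqref{lowertail}, $\tau_m(4R)=O(\eps^a)$. This gives \eqref{moment} with some $b>k$, and it gives $\TC(p,a)$ if $p>1$. In \eqref{leading} one now has $\omega=O(\eps^b)$. Comparison with \eqref{charU} through \eqref{charW} yields
\[
\sum_{j=1}^k\eps^j\int e^{iz\cdot x}(S_j-Q_j)\,\td\gamma=o(\eps^k),\qquad|z|\le1.
\]
Each integral therefore vanishes for $|z|\le1$, and for all $z$ by analyticity. So the sequence is adapted and \eqref{lower} applies. It gives $\eps A(m)=O(\eps^a)$ and $\delta_m=O(\eps^a)$. As $A$ is monotone, Steps 1 and 3 complete the proof.
\end{proof}

Taking $a=n-2$ gives the rate of Theorem 2.7 in \cite{zhang} for every real $p\ge1$, under the weakest possible hypotheses. The zero sequence is adapted exactly when the cumulants of orders $3,\dots,k+2$ vanish. This settles the plain normal approximation.

\begin{corollary}
For $p\ge1$ and $a>0$, one has $\wass_p(Y_m,\xi)=O(m^{-a/2})$ if and only if $\TC(p,a)$ and $\DC(a)$ hold and $\ex X^\alpha=\ex\xi^\alpha$ for all $|\alpha|<a+2$. In particular, for $p>1$,
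\[
\wass_p(Y_m,\xi)=O(m^{-1/2})\quad\Longleftrightarrow\quad\prb(|X|>t)=O(t^{-p-2}\log t).
\]
\end{corollary}

Laws with finite support always violate Cram\'er's condition, but the theorem covers them.

\begin{corollary}
Let $X$ be a centred, invertible affine image of a random vector with support $\{0,e_1,\dots,e_q,\alpha_1,\dots,\alpha_l\}$, where the $e_i$ are the coordinate vectors and $l\ge1$. Let $p\ge1$, $a>1$ and $U_j=p_j$. Then \eqref{rate} holds if and only if
\[
\inf_{n\in\ZZ^q\setminus\{0\}}|n|^{1/(a-1)}\max_{j\le l}\dist(n\cdot\alpha_j,\ZZ)>0.
\]
\end{corollary}

\begin{proof}
Only $\DC(a)$ is at issue, and it can be checked before the affine map is applied. Then $d(2\pi s)$ is comparable to $\dist(s,\ZZ^q)+\max_j\dist(s\cdot\alpha_j,\ZZ)$. This in turn is comparable to $|s-n|+\max_j\dist(n\cdot\alpha_j,\ZZ)$, where $n\in\ZZ^q$ is nearest to $s$.
\end{proof}

By Dirichlet's theorem this condition fails for $a>1+l/q$. By the Borel--Cantelli lemma it holds for almost all $(\alpha_1,\dots,\alpha_l)$ if $a<1+l/q$. At $a=1+l/q$ it is the definition of a badly approximable system. For example, a centred three-point law on the line has the rate $O(m^{-1})$ exactly when the ratio of its two gaps is badly approximable.

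\section{Application to the Asymptotics of Transport Costs}

In this section $p>1$ and $\TC(p,a)$ holds. Condition $\DC(a)$ is strengthened as follows, which is no restriction when $a\le1$ or when Cram\'er's condition holds.

\begin{assumption}{$\DC^*(a)$}
Either $a\le1$, or $|s|^{2/(a-1)}(1-|\chi(s)|)\to\infty$ as $|s|\to\infty$.
\end{assumption}

The covariance is again normalised to $I$. So that nothing is lost by this, $\wass_p$, $\|\cdot\|_p$ and $\dist$ are now computed with an arbitrary Euclidean norm $\|\cdot\|$. The choice $\|x\|=|\Sigma^{1/2}x|$ corresponds to the original covariance $\Sigma$. The balls $B_r$ and the truncation still refer to $|\cdot|$. The estimates of Section 2 remain valid with other constants, and the proof of \eqref{onejump} is unchanged. Constants may now depend on the law of $X$.

Put $h:=\eps^a$, $k:=\lceil a\rceil-1$ and $k':=\lfloor a\rfloor$. Let $(U_1,\dots,U_{k'})$ be adapted, and write $Z_m:=\bU_{\eps,k}(\xi)$. By \eqref{allmoments}, the results leading to Theorem \ref{twosided} apply with $k'$ in place of $k$ and with $a<b<\min\{pa,k'+1\}$. Fix $K$ accordingly, and take $\rho=c\sqrt{\log m}$ with $c\le b/(4K)$ so small that $\eps^be^{2p\rho^2}=o(h)$.

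\subsection{The Cost of the Truncated Sum}

For $a=1$ let $\Lambda:=\{s:|\chi(s)|=1\}$. This is a discrete subgroup of $\RR^q$, because $d$ is subadditive and positive for $0<|s|\le s_0$. For $a\ne1$ put $\Lambda:=\{0\}$. Define
\[
H:=\{x:s\cdot x\in2\pi\ZZ\text{ for all }s\in\Lambda\},\qquad\TT:=\RR^q/H.
\]
Then $\TT$ is a torus with dual group $\Lambda$, and $X\in x_0+H$ a.s.\ for some $x_0$. Hence $\bar Y/\eps\in mx_0+H$.

The Voronoi cell $\{x:\|x\|=\dist(x,H)\}$ is a symmetric polytope of the same dimension as $\TT$, and up to its boundary it is a fundamental domain for $H$. Let $\Upsilon$ be uniform on this cell and independent of $\bar Y$. Let $\langle x\rangle$ be a measurable choice of the representative of $x$ mod $H$ in the cell. If $\Lambda=\{0\}$, then $\TT$ is a point and $\Upsilon=\langle x\rangle=0$. On the line, the use of such a uniform variable goes back to \cite{rio11}.

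\begin{lemma}\label{base}
One has $\wass_p\big(\bar Y+\eps\Upsilon,\bU_{\eps,k'}(\xi)\big)=o(h)$.
\end{lemma}

\begin{proof}
For $a\ne1$ this follows from \eqref{bulk}, provided that $A(u)=o(u^{(1-a)/2})$. That is trivial for $a<1$. For $a>1$ and any $\eta>0$, condition $\DC^*(a)$ gives $|s|^{-1}\le\eta d(s)^{a-1}$ for large $|s|$, while $d$ is bounded below on the rest of $\{|s|\ge s_0\}$. The computation of Step 1 above then applies.

For $a=1$, apply Proposition \ref{smoothing} to $\bar Y+\eps\Upsilon$ with $\sigma=\eta\eps$, where $\eta\in(0,1)$ is fixed. The transform acquires the factor $\ex e^{\eps w\cdot\Upsilon}$. For $|x|\le R$ this factor is bounded, and it equals both $1+O(\eps^2|w|^2)$ and $\ex e^{i\eps z\cdot\Upsilon}+O(\eps R)$. Use the first form for $|z|\le\log m$ and the second for $|z|>s_0/\eps$. As $k'=1$ and $\eps^2\le\delta_m$, the argument for \eqref{Gbound} gives $G(x)\le C(1+|x|)^8(\beta(x)+\eps I_m)$, where
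\[
I_m:=\int\big(|\ex e^{is\cdot\Upsilon}|+\eps R\big)\,\mathfrak m_m(\td s),\qquad
\mathfrak m_m(\td s):=\one_{|s|\ge s_0}\,\eps^{-q}e^{-md(s)^2/16-\eta^2|s|^2/2}\td s.
\]
By the first part of Lemma \ref{peaks}, the measures $\mathfrak m_m$ are bounded and tight. Every weak limit is carried by $\Lambda\setminus\{0\}$, where $\ex e^{is\cdot\Upsilon}=0$. Hence $I_m\to0$. The distance is thus at most $C\eta\eps+o(\eps)$, with $C$ independent of $\eta$.
\end{proof}

Suppose $a$ is an integer. A random vector $D\in L^p$, defined jointly with $\xi$, will be called \emph{admissible} if
\begin{gather}
\ex\,D\cdot\nabla\psi(\xi)=\ex\,U_a(\xi)\cdot\nabla\psi(\xi)\quad\text{for all }\psi\in C_c^\infty(\RR^q),\label{adm1}\\
D\bmod H\text{ is uniform on }\TT\text{ and independent of }\xi.\label{adm2}
\end{gather}
An example is $U_a(\xi)+\Upsilon$, with $\Upsilon$ independent of $\xi$. Define
\[
\Gamma:=\inf\{\|D\|_p:D\text{ is admissible}\}.
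\]
If $a$ is not an integer, put $\Gamma:=0$.

\begin{proposition}\label{bulkcost}
One has $\wass_p(\bar Y,Z_m)\le(\Gamma+o(1))h$.
\end{proposition}

\begin{proof}
For non-integer $a$ this is Lemma \ref{base}, so let $a=k+1$. The plan is to describe one coupling, and then to rearrange its normal variable.

\emph{Step 1: a first coupling.} Put
\[
\vartheta_m(x):=(mx_0-x/\eps)\bmod H,\qquad D_0(x,\vartheta):=U_a(x)-\langle U_a(x)-\vartheta\rangle.
\]
By the Riemann--Lebesgue lemma, $(\xi,\vartheta_m(\xi))$ converges in law to a pair whose second component is uniform on $\TT$ and independent of $\xi$. Lemma \ref{base} provides a coupling in which
\[
\bar Y+\eps\Upsilon=\bU_{\eps,k}(\xi)+hU_a(\xi)+he_m,\qquad\|e_m\|_p\to0.
\]
If $a=1$, division by $\eps$ and reduction mod $H$ give $\langle U_1(\xi)-\vartheta_m(\xi)\rangle=\langle\Upsilon-e_m\rangle$. The map $\langle\cdot\rangle$ is bounded and a.s.\ continuous at $\Upsilon$, so $\|\langle\Upsilon-e_m\rangle-\Upsilon\|_p\to0$. Thus, for every integer $a$,
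\begin{equation}\label{first}
\big\|\bar Y-\bU_{\eps,k}(\xi)-hD_0(\xi,\vartheta_m(\xi))\big\|_p=o(h).
\end{equation}

\emph{Step 2: the correction.} Fix an admissible $D$ and $\eta>0$. Put $\vartheta:=D\bmod H$ and $V:=D_0(\xi,\vartheta)-D$. Then $V$ takes values in $H$. By \eqref{adm2} and the symmetry of the cell, $\ex[D_0(\xi,\vartheta)\mid\xi]=U_a(\xi)$. So \eqref{adm1} says that
\begin{equation}\label{divfree}
\nabla\cdot\big(\phi(x)\,\ex[V\mid\xi=x]\big)=0.
\end{equation}
There is a $V'$ with $\|V'-V\|_p\le\eta$ that takes finitely many values $v_0=0,v_1,\dots,v_n$ in $H$, and whose conditional probabilities $\zeta_j(\xi,\vartheta):=\prb(V'=v_j\mid\xi,\vartheta)$ lie in $C_c^\infty(\RR^q\times\TT)$ for $j\ge1$. To obtain it, first approximate $V$ by a simple $H$-valued variable. Then cut off and mollify the conditional probabilities. On an enlarged space, this changes the variable only on an event of arbitrarily small probability.

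\emph{Step 3: the correction almost preserves $\gamma$.} On the space of Step 1, let $V_m$ equal $v_j$ with conditional probability $\zeta_j(\xi,\vartheta_m(\xi))$. Either $h=\eps$ or $\TT$ is a point, so $\vartheta_m(x-hv_j)=\vartheta_m(x)$. The density of $\xi+hV_m$ is therefore
\[
\sum_{j=0}^n(\phi\zeta_j)(x-hv_j,\vartheta_m(x))=\phi(x)-h\Phi(x,\vartheta_m(x))+O(h^2),\qquad\Phi:=\sum_{j=1}^nv_j\cdot\nabla_x(\phi\zeta_j).
\]
The last two terms vanish outside a fixed compact set. Expand $\Phi(x,\vartheta)=\sum_{s\in\Lambda}\Phi_s(x)e^{is\cdot\vartheta}$, where the $\Phi_s$ decay rapidly in $C^1$. For $s\ne0$,
\[
\Phi_se^{is\cdot\vartheta_m}=\frac{i\eps}{|s|^2}\Big\{\nabla\cdot\big(s\,\Phi_se^{is\cdot\vartheta_m}\big)-(s\cdot\nabla\Phi_s)e^{is\cdot\vartheta_m}\Big\}.
\]
For $s=0$, \eqref{divfree} gives $\Phi_0(x)=\nabla\cdot(\phi(x)\ex[V'-V\mid\xi=x])$. Lemma \ref{transport} with $g=1$ now yields $\wass_p(\xi+hV_m,\xi)\le C\eta h+o(h)$, with $C$ independent of $\eta$.

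\emph{Step 4: conclusion.} By Step 3 there is a standard normal $\xi'$, on an enlarged space, with $\|\xi'-\xi-hV_m\|_p\le C\eta h+o(h)$. The map $\bU_{\eps,k}-\mathrm{id}$ has Lipschitz constant $o(1)$ on $B_R$. The event that $\xi$ or $\xi'$ leaves $B_R$ contributes $O(e^{-R^2/4})=o(h^p)$ to the $p$-th moments. Hence
\[
\|\bU_{\eps,k}(\xi')-\bU_{\eps,k}(\xi)-(\xi'-\xi)\|_p=o(h),
\]
and \eqref{first} gives
\[
h^{-1}\|\bar Y-\bU_{\eps,k}(\xi')\|_p\le\|D_0(\xi,\vartheta_m(\xi))-V_m\|_p+C\eta+o(1).
\]
The function $\sum_j\zeta_j\|D_0-v_j\|^p$ is a.e.\ continuous and has polynomial growth. So the norm on the right tends to $\|D_0(\xi,\vartheta)-V'\|_p\le\|D\|_p+\eta$. Since $D$ and $\eta$ were arbitrary, the result follows.
\end{proof}

\subsection{The Cost of the Big Jumps and the Asymptotic Formula}

The normal law can absorb the big jumps cheaply up to the radius
\[
r_m:=\sqrt{pa\log m},\qquad\text{at which}\quad e^{-r_m^2/2}=h^p.
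\]
Only the part of a jump beyond this radius has to be paid for.

\begin{theorem}\label{exact}
Let $p>1$ and $a>0$, and suppose that $\TC(p,a)$ and $\DC^*(a)$ hold. Then
\[
\wass_p\big(Y_m,\bU_{\eps,k}(\xi)\big)^p=\Gamma^pm^{-pa/2}+m\,\ex\,\dist\big(m^{-1/2}X,B_{r_m}\big)^p+o(m^{-pa/2}).
\]
\end{theorem}

\begin{proof}
For $|\theta|\le1/2$ put $\Theta(\theta):=(m\ex\,\dist(y,B_{(1+\theta)r_m})^p)^{1/p}$. Since $\tau_m(r_m/2)=O(h)$, one has $\Theta(0)=O(h)$ and
\begin{equation}\label{Theta}
|\Theta(\theta)-\Theta(0)|\le C|\theta|r_m\big(m\prb(|y|>r_m/2)\big)^{1/p}\le C|\theta|h.
\end{equation}
Fix $\theta\in(0,1/4)$.

\emph{Upper bound.} Let $J:=\sum_jy_j\one_{|y_j|>\rho}$, and let $J^*$ be the point of $B_{(1-\theta)r_m}$ nearest to $J$. Couple $Z_m$ optimally with $\bar Y$, keeping the pair independent of $(N,J)$. Let $\upsilon$ be uniform on $B_1$ and independent of everything else. Define $Z':=Z_m$ if $N=0$, and $Z':=J^*+\upsilon$ otherwise. Note that
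\[
\prb(N\ge1)\le\ex N\le\rho^{-p}\tau_m(\rho)^p=o(h^p).
\]
With $g$ the local density of $Z_m$, the law of $Z'$ has the local density $\prb(N=0)g+\ell/\phi$. Here $\ell\ge0$ is supported in $B_{(1-\theta)r_m+1}\subset B_{R-1}$, and both its supremum and its integral are $O(h^p)$. Therefore
\[
\|\ell/\phi\|_{p,R}^p\le Ch^{p^2}\exp\Big\{\frac{p-1}2\big((1-\theta)r_m+1\big)^2\Big\}=o(h^p),
\]
and Lemma \ref{transport} with $v=0$ gives $\wass_p(Z',Z_m)=o(h)$.

On $\{N=0\}$ one has $Y_m-Z'=\bar Y-Z_m$. On $\{N\ge1\}$ write $Y_m-Z'=(J-J^*)+(Y_m-J-\upsilon)$. Summing over the index of a big jump gives
\[
\ex[\|Y_m-J\|^p;N\ge1]\le\ex N\cdot\Big\|\sum_{j<m}y_j\one_{|y_j|\le\rho}\Big\|_p^p=o(h^p).
\]
The last norm is bounded because $\|L\|_p$ and, by Theorem \ref{main}, $\|Y_{m-1}\|_p$ are bounded. Separating $N=1$ from $N\ge2$ and using Lemma \ref{jumps}, one gets $\ex\|J-J^*\|^p\le\Theta(-\theta)^p+o(h^p)$. By Proposition \ref{bulkcost},
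\[
\wass_p(Y_m,Z_m)^p\le\Gamma^ph^p+\Theta(-\theta)^p+o(h^p).
\]

\emph{Lower bound.} Couple $Y_m$ and $\xi$ so that $(Y_m,Z_m)$ is optimal. Let $\Omega_m:=\{Y_m\in B_{r_m}\}$, so that $\prb(\Omega_m)\to1$. With $r:=(1+\theta)r_m$,
\[
\dist(Y_m,B_r)\le\|Y_m-Z_m\|\one_{\Omega_m^c}+\dist(Z_m,B_r).
\]
The last term vanishes unless $|\xi|>r-1$, so its $L^p$ norm is $o(h)$. Taking $t=\theta r_m$ in \eqref{onejump} gives
\begin{equation}\label{outside}
\ex[\|Y_m-Z_m\|^p;\Omega_m^c]\ge\Theta(2\theta)^p-o(h^p).
\end{equation}

Now let $a$ be an integer and put $D_m:=(Y_m-Z_m)/h$. These vectors are bounded in $L^p$ by Theorem \ref{main}. Let $(\xi,D)$ be any subsequential limit in law of $(\xi,D_m)$. The claim is that $D$ is admissible. For $a=1$ one has $D_m\bmod H=\vartheta_m(\xi)$, which gives \eqref{adm2}; for $a\ge2$ that condition is void. For $\psi\in C_c^\infty(\RR^q)$, uniform integrability gives, along the subsequence,
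\[
\frac{\ex\psi(Y_m)-\ex\psi(Z_m)}h=\ex\int_0^1D_m\cdot\nabla\psi(Z_m+thD_m)\,\td t\longrightarrow\ex\,D\cdot\nabla\psi(\xi).
\]
On the other hand, $\prb(Y_m\ne\bar Y)=o(h)$. Adding the centred independent vector $\eps\Upsilon$, which is non-zero only for $a=1$, changes $\ex\psi(\bar Y)$ by $O(\eps^2)$. So by Lemma \ref{base},
\[
\ex\psi(Y_m)=\ex\psi(\bU_{\eps,a}(\xi))+o(h)=\ex\psi(Z_m)+h\,\ex\,U_a(\xi)\cdot\nabla\psi(\xi)+o(h).
\]
This proves \eqref{adm1}. Since $D_m\one_{\Omega_m}$ has the same limits in law as $D_m$, Fatou's lemma gives
\[
\ex[\|Y_m-Z_m\|^p;\Omega_m]\ge\Gamma^ph^p-o(h^p).
\]
For non-integer $a$ this inequality is trivial. Add it to \eqref{outside}, and let $\theta\to0$ in both bounds using \eqref{Theta}.
\end{proof}

For $a\ge1$ the middle term is $o(m^{-pa/2})$ whenever $\ex|X|^{pa+2}<\infty$, and then $m^{a/2}\wass_p\to\Gamma$. The admissibility conditions keep their form under linear maps, so the following can be stated in the original coordinates.

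\begin{corollary}\label{constants}
Let $a$ be a positive integer, let $U_j=p_j$, and let the cost be measured by $|\cdot|$.
\begin{enumerate}
\item[(i)] For $p=2$ and any $\Sigma$, one has $\Gamma^2=\ex|p_a(\xi)|^2+\ex|\Upsilon|^2$. In particular, if $\Sigma=I$, $\ex|X|^4<\infty$ and $|\chi(s)|<1$ for all $s\ne0$, then $\sqrt m\,\wass_2(Y_m,\xi)\to\|p_1(\xi)\|_2$.
\item[(ii)] Let $q\ge2$ and $1<p\ne2$. Suppose $X$ has i.i.d.\ non-lattice coordinates with variance $1$, a non-zero third moment and a finite moment of order $p+2$. Then $\lim_m\sqrt m\,\wass_p(Y_m,\xi)<\|p_1(\xi)\|_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $D$ be admissible and put $v:=\ex[D\mid\xi]$. A cut-off argument extends \eqref{adm1} to polynomials $\psi$. Taking $\nabla\psi=p_a$ and using the Cauchy--Schwarz inequality gives $\ex|v|^2\ge\ex|p_a(\xi)|^2$. By \eqref{adm2}, $D-v$ is uniform mod $H$, so $\ex|D-v|^2\ge\ex\,\dist(D-v,H)^2=\ex|\Upsilon|^2$. Add the two bounds, and note that $p_a(\xi)+\Upsilon$ attains the sum.

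(ii) Here $\Lambda=\{0\}$, and $p_1(x)$ is a non-zero multiple of $(x_1^2-1,\dots,x_q^2-1)$. On the set where $p_1\ne0$, put $\mathbf f:=|p_1|^{p-2}p_1$. Then $\partial_1\mathbf f_2-\partial_2\mathbf f_1$ is a non-zero multiple of
\[
|p_1(x)|^{p-4}(x_1-x_2)(x_1^2-1)(x_2^2-1).
\]
Hence there is a test function $\psi$, supported in that set, such that $v:=\phi^{-1}(\partial_2\psi,-\partial_1\psi,0,\dots,0)$ satisfies $\int\mathbf f\cdot v\,\td\gamma\ne0$. Since $\nabla\cdot(\phi v)=0$, the vector $(p_1+tv)(\xi)$ is admissible for every $t\in\RR$. Its $p$-th moment has a non-zero derivative at $t=0$, so $\Gamma<\|p_1(\xi)\|_p$.
\end{proof}

Thus the constant in \eqref{bonis} is exact for $p=2$, as Bonis conjectured, and it remains exact for discrete laws with $|\chi|<1$ away from $0$. For $p>2$ and $q\ge2$, independent centred exponential coordinates give a counterexample. The tail term can also contribute to the limit. If $\Sigma=I$ and $\prb(|X|>t)\sim\kappa t^{-4}\log t$ with $\kappa>0$, then $\ex(|X|-\sqrt{2m\log m})_+^2\sim\kappa/(12m)$, and so
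\[
m\,\wass_2(Y_m,\xi)^2\longrightarrow\ex|p_1(\xi)|^2+\ex|\Upsilon|^2+\frac\kappa{12}.
\]

Theorem \ref{exact} does not cover $p=1$, nor the borderline laws that satisfy $\DC(a)$ but not $\DC^*(a)$. For these, Theorems \ref{twosided} and \ref{main} give the rate but no asymptotic constant. The dependence of the constants on $q$ has not been tracked, so the dimension-explicit bounds of \cite{bonis20,fang} are not superseded in that respect.

\end{document}
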